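\documentclass[a4paper,11pt]{article}
\usepackage{amssymb}
\def \Z {\mathbb{Z}}
\def \A {{\mathbb A}}
\def \GCSG {{\sf GCSG}}
\def \NCA {{\sf NCA}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\normalsize {\sc Proof}:}{{\hfill $\Box$}\medskip}
\newenvironment{proofof}[1]{\normalsize {\sc Proof of #1}:}{{\hfill $\Box$}\medskip}

\title{A short proof that certain groups do not have growing
context-sensitive word problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Holt, Rees and Shapiro showed that a group containing large commuting sets of
short elements has no non-deterministic Cannon's algorithm, and so does not
have growing context-sensitive word problem. We give a short self-contained
proof, in which a reduction of a word is turned into a triangulated polygon.
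The proof also weakens the hypotheses: if one of the two sets grows
exponentially, then the other need only be of unbounded size.
\end{abstract}

\section{Introduction}

This note gives a new proof of the two main theorems of Holt, Rees and
Shapiro~\cite{HRS}. They concern {\em Cannon's algorithms}, which solve the
word problem of a group by length-reducing rewriting, as Dehn's algorithm
does, but may use auxiliary letters. Goodman and Shapiro~\cite{GS} introduced
the deterministic version, and showed that it cannot exist in a group with
large commuting sets of short elements. In~\cite{HRS} this obstruction was
extended to non-deterministic algorithms, which recognise exactly the growing
context-sensitive word problems. The case of a direct product of two
non-abelian free groups had been settled by Kambites and Otto~\cite{KO}.

The proof in~\cite{HRS} is a series of amendments to Sections~6 and~7
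of~\cite{GS}. It uses the diagrams, widths, generations and splitting paths
defined there, and adds a procedure for reordering reductions and an
equivalence relation on histories. We need none of this. In its place we use
one fact, Proposition~\ref{prop:tri}: a word representing the identity bounds
a triangulated polygon whose edges represent group elements with short
descriptions. The rest is counting, and no result from elsewhere is assumed.

Section~\ref{sec:gcs} contains the definitions and, for completeness, the
equivalence between grammars and algorithms.
In Section~\ref{sec:groups} we prove the two theorems below. Let $G$ be a
group with a finite semigroup generating set $\mathcal{G}$, and let $B(n)$ be
the set of elements represented by words over $\mathcal{G}$ of length at most
$n$. Two subsets of $G$ {\em commute} if every element of one commutes with
every element of the other.

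\begin{theorem}\label{thm:one}
Suppose that $G$ has a non-deterministic Cannon's algorithm over some finite
semigroup generating set. Then there is a constant $C$ such that, for all
$n \ge 2$, any commuting sets $S_1,S_2 \subseteq B(n)$ satisfy
$\min(|S_1|,|S_2|) \le n^C$.
\end{theorem}

\begin{theorem}\label{thm:two}
Suppose that $G$ has a non-deterministic Cannon's algorithm over some finite
semigroup generating set, and let $\alpha>1$. Then there are constants $M$ and
$n_0$ such that, for all $n \ge n_0$, any commuting sets
$S_1,S_2 \subseteq B(n)$ with $|S_1| \ge \alpha^n$ satisfy $|S_2| \le M$.
\end{theorem}

The two cases of the next statement are Theorems~1 and~2 of~\cite{HRS}.

\begin{corollary}\label{cor:HRS}
Let $\alpha_0,\alpha_2>0$ and $\alpha_1>1$, and for each $n$ let
$S_1(n),S_2(n) \subseteq B(n)$ be commuting sets. Suppose that either
\begin{enumerate}
\item[(1)] for infinitely many $n$, both $|S_1(n)|$ and $|S_2(n)|$ are at
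least $\alpha_0\alpha_1^n$, or
\item[(2)] for all sufficiently large $n$, $|S_1(n)| \ge \alpha_0\alpha_1^n$
and $|S_2(n)| \ge \alpha_2 n$.
\end{enumerate}
Then there is no finite semigroup generating set over which $G$ has a
non-deterministic Cannon's algorithm or a growing context-sensitive word
problem.
\end{corollary}

Indeed, if an algorithm existed then (1) would contradict
Theorem~\ref{thm:one}, and (2) would contradict Theorem~\ref{thm:two} for any
$\alpha$ with $1<\alpha<\alpha_1$. The assertion about word problems then
follows from Theorem~\ref{thm:equiv}.

So we recover all the examples listed in~\cite{HRS}, among them
$F_2 \times \Z$, Thompson's group $F$ and the braid groups on at least three
strands. The polynomial bound of Theorem~\ref{thm:one} is implicit in the
counting of~\cite{GS,HRS}, but Theorem~\ref{thm:two} goes further than those
papers. It shows, for instance, that in a group with growing context-sensitive
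word problem every finitely generated subgroup of exponential growth has
finite centraliser. We note also that the argument for case~(2) in~\cite{HRS}
uses $S_1(n_1)$ and $S_2(n_2)$ with $n_2$ much larger than $n_1$, and so
requires these sets to commute. Ours uses a single value of $n$, as in the
stated hypothesis.

Several of the ideas are borrowed. Testing the algorithm on commutators, and
splicing two reductions along a short cut, come from~\cite{GS,HRS}. Cuts of
logarithmic size in derivations of growing grammars go back to Dahlhaus and
Warmuth~\cite{DW}, and Jurdzi\'nski and Lory\'s~\cite{JL} developed
cut-and-paste lower bounds for length-reducing automata. Our records are a
form of the crossing sequences of Hennie~\cite{Hennie}, and the use of
triangulations follows the treatment of context-free groups by Muller and
Schupp~\cite{MS}. What we add is the weighted triangulation of
Proposition~\ref{prop:tri} and the counting based on it.

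\section{Growing grammars and Cannon's algorithms}
\label{sec:gcs}

We write $\epsilon$ for the empty word, $|w|$ for the length of a word $w$,
and $\to^*$ for a finite, possibly empty, sequence of rewriting steps.

A {\em growing context-sensitive grammar} (\GCSG) has disjoint finite sets $X$
of terminals and $N$ of non-terminals, a start symbol $\sigma \in N$, and
finitely many productions $p \to q$. Here $p \ne \epsilon$ and $q$ are words
over $N \cup X$, the word $q$ does not contain $\sigma$, and either $p=\sigma$
or $|p|<|q|$. The words $w \in X^*$ with $\sigma \to^* w$ form a {\em growing
context-sensitive language}.

A {\em non-deterministic Cannon's algorithm} (\NCA) consists of finite
alphabets $X \subseteq \A$ and finitely many rules $p \to q$ with
$p,q \in \A^*$ and $|p|>|q|$. A step replaces any occurrence of a left side
$p$ by the corresponding $q$, except that a rule may be {\em anchored} on the
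left, on the right or on both sides. The occurrence must then be a prefix, a
suffix or the whole word, respectively. The language of the algorithm is
$\{w \in X^* : w \to^* \epsilon\}$. A group has an \NCA\ over a semigroup
generating set $X$ if the set of words over $X$ that represent the identity is
such a language.

The following is Theorem~3 of~\cite{HRS}, and the proof is a condensed form of
the one given there. It is not used in proving Theorems~\ref{thm:one}
and~\ref{thm:two}.

\begin{theorem}\label{thm:equiv}
A language containing $\epsilon$ is generated by a \GCSG\ if and only if it is
the language of an \NCA.
\end{theorem}

\begin{proof}
Given a \GCSG, discard the productions whose left side properly contains
$\sigma$, since they can never be used. Reverse the remaining productions with
left side other than $\sigma$, and replace each $\sigma \to q$ with
$q \ne \epsilon$ by a rule $q \to \epsilon$ anchored on both sides. The
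reductions of non-empty words to $\epsilon$ are now just the derivations read
backwards.

Conversely, take an \NCA. For each rule $p \to \epsilon$ and each $a \in \A$,
add $ap \to a$ unless the rule is anchored on the left, and $pa \to a$ unless
it is anchored on the right, keeping any anchor that it has. This allows no
new steps, and any step with non-empty result can now be made by a rule with
non-empty right side.

A {\em marking} $\hat w$ of a non-empty word $w$ is obtained by optionally
putting a left mark on its first letter, and optionally a right mark on its
last. Take as non-terminals a new symbol $\sigma$, the marked letters and the
letters of $\A \setminus X$. The productions are $\sigma \to \epsilon$, all
$\sigma \to \hat p$ for rules $p \to \epsilon$, and those $\hat q \to \hat p$,
for rules $p \to q$ with $q \ne \epsilon$, in which $\hat q$ is marked on each
side where the rule is anchored or $\hat p$ is marked.

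In a derivation, left marks occur only on the first letter and right marks
only on the last. So erasing the marks and reading backwards gives a reduction
that respects the anchors. In the other direction, every marking $\hat w$ of a
non-empty word $w \to^* \epsilon$ can be derived, by induction on $|w|$. This
is clear if the first step is $w \to \epsilon$. Otherwise that step is
$\xi p \zeta \to \xi q \zeta$ with $q \ne \epsilon$. Mark $\xi q \zeta$ on the
left if $\xi$ is empty or $\hat w$ is marked on the left, and likewise on the
right. The result can be derived by induction, and one more production gives
$\hat w$.
\end{proof}

\section{Commuting sets in groups with a Cannon's algorithm}
\label{sec:groups}

From now on $G$ is a group with an \NCA\ over $X$. There is an integer
$r \ge 1$ such that each element of $\mathcal{G}$ is a product of at most $r$
elements of $X$. Replacing $n$ by $rn$ and $\alpha$ by $\alpha^{1/r}$, we see
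that it is enough to prove Theorems~\ref{thm:one} and~\ref{thm:two} when
$\mathcal{G}=X$, and we assume this. Fix an integer $b \ge 1$ with
$X^{-1} \subseteq B(b)$, so that $B(n)^{-1} \subseteq B(bn)$. Where no
confusion can arise, we write a word for the group element that it represents.

We first remove the anchors. Take new letters $\#$ and $\sigma$, and let $\#$
represent the identity. Replace each rule $p \to q$ by all the unanchored
rules $apa' \to aqa'$ with $a,a' \in \A \cup \{\#\}$, where $a=\#$ if the rule
was anchored on the left and $a'=\#$ if it was anchored on the right. These
act on $\#w\#$ as the old rules did on $w$, and they preserve the first
letter, the last letter and the number of occurrences of $\#$. Finally add the
rule $\#\# \to \sigma$. In a reduction to $\sigma$, this rule is used at the
last step and only there, because no rule removes $\sigma$. Hence
\begin{enumerate}
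\item[$(*)$] a word over $X \cup \{\#\}$ reduces to $\sigma$ if and only if it
is $\#w\#$ for some $w \in X^*$ representing the identity.
\end{enumerate}
We use only the new rules below. They satisfy $W \ge |p|>|q| \ge 1$ for some
constant $W$.

A word of length $\ell$ has $\ell+1$ {\em gaps}, one at each end and $\ell-1$
{\em interior} ones. We shall follow two gaps through a reduction by putting
brackets in them. A {\em bracketed rule} is obtained from a rule $p \to q$ by
inserting one or both of the brackets $[$ and $]$, in this order, into
interior gaps of $p$, and the same brackets into interior gaps of $q$. A
{\em run} is a sequence
$$\xi_0[\eta_0]\zeta_0 \to \xi_1[\eta_1]\zeta_1 \to \cdots \to
\xi_t[\eta_t]\zeta_t \qquad (t \ge 0)$$
in which each step either applies a rule within one of the three parts or
applies a bracketed rule, and for which
$$\xi_0\eta_0\zeta_0 \in (X \cup \{\#\})^*, \qquad |\eta_t| \le W, \qquad
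\xi_t\eta_t\zeta_t \to^* \sigma.$$
Its {\em value} is the group element $\eta_0$. Its {\em record} is the list of
bracketed rules used, in order, followed by $\eta_t$. We regard a record as a
word over the finite alphabet $\Omega$ whose letters are the bracketed rules
and the words of length at most $W$.

\begin{lemma}\label{lem:record}
Runs with the same record have the same value.
\end{lemma}

\begin{proof}
Let the runs start at $\xi_0[\eta_0]\zeta_0$ and $\xi'_0[\eta'_0]\zeta'_0$. We
rewrite $\xi_0[\eta'_0]\zeta_0$ so that the outer parts follow the first run
and the middle part follows the second. Between uses of bracketed rules the
three parts are rewritten independently, so we can copy the outer steps of the
first run and the middle steps of the second, until both runs reach their next
bracketed rule. This is the same rule in both, and it tests and alters each
part separately. (For example, $p_1[p_2 \to q_1[q_2$ replaces a suffix $p_1$
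of the first part by $q_1$ and a prefix $p_2$ of the middle part by $q_2$.) So
it applies to our word too, with the required effect on each part, and we can
continue.

The two runs end with the same middle part $\eta_t$, so
$\xi_0\eta'_0\zeta_0 \to^* \xi_t\eta_t\zeta_t \to^* \sigma$. By $(*)$, both
$\xi_0\eta'_0\zeta_0$ and $\xi_0\eta_0\zeta_0$ represent the identity, and
hence $\eta'_0=\eta_0$ in $G$.
\end{proof}

By the lemma, a string $\pm\rho_1 \pm\rho_2 \cdots \pm\rho_s$ of signed
records determines the element $f_1^{\pm1}f_2^{\pm1} \cdots f_s^{\pm1}$, where
$f_i$ is the value of any run with record $\rho_i$. For real $k \ge 0$, let
$E_k$ be the set of elements given by such strings of length at most $k$ over
$\Omega \cup \{+,-\}$; the empty string gives the identity. These sets
increase with $k$, and with $\mu=|\Omega|+3$ we have
$$E_k^{-1}=E_k, \qquad E_kE_l \subseteq E_{k+l}, \qquad |E_k| \le \mu^k.$$
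Put $\lambda=1+1/(2W)$.

\begin{proposition}\label{prop:tri}
Let $w \in X^*$ represent the identity, let $\ell=|w|+2$, and let $g_i$ be the
element represented by the first $i$ letters of $\#w\#$. Then a convex polygon
with vertices $0,1,\ldots,\ell$ in cyclic order has a triangulation by
diagonals, and weights $c(i) \ge 1$ on its vertices, such that
\begin{enumerate}
\item[(1)] $\sum_{i=0}^{\ell} \lambda^{c(i)} \le 4\ell$, and
\item[(2)] $g_i^{-1}g_j \in E_{c(i)+c(j)}$ for every edge $ij$ of every
triangle.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a reduction of $\#w\#$ to $\sigma$. Label the gaps of $\#w\#$ by
$0,\ldots,\ell$, and give each label a counter, initially $1$. When a rule
$p \to q$ is applied, consider the $|p|-1$ labels in the interior of $p$.
Choose $|q|-1$ of them with the smallest counters, put these in order into the
interior gaps of $q$, and add $1$ to their counters. Delete the others, one at
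a time. Labels not in the interior of $p$ are left alone. Let $c(i)$ be the
last value of the counter of $i$.

Each time a label is deleted, cut off the triangle that it forms with the
nearest remaining label on each side. Only $0$ and $\ell$ remain at the end,
so these triangles triangulate the polygon.

For (1), let $\Phi$ be the sum of $\lambda^{\rm counter}$ over all labels,
with those not yet deleted counted twice. Consider a step at which the largest
counter in the interior of $p$ is $d$. A label with counter $d$ is deleted,
which lowers $\Phi$ by $\lambda^d$. Fewer than $W$ counters are increased, and
each raises $\Phi$ by at most $2(\lambda-1)\lambda^d=\lambda^d/W$. So $\Phi$
never increases. Its initial value is $2\lambda(\ell+1)$, which is at most
$4\ell$ because $\lambda \le 5/4$ and $\ell \ge 2$.

For (2), let $i<j$ be vertices of a triangle that was cut off when $p \to q$
was applied. Just before that step, both labels lay in the interior or at the
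ends of $p$, so they were at most $W$ letters apart. Stop the reduction at
that moment, and put brackets in the gaps labelled $i$ and $j$ throughout.
This gives a run with value $g_i^{-1}g_j$. Each use of a bracketed rule
increases the counter of $i$ or of $j$, so there are at most $c(i)+c(j)-2$ of
them. The record, with a sign in front, therefore has length at most
$c(i)+c(j)$.
\end{proof}

We apply the proposition to words $w=uvxy$. Let $I_u$, $I_v$, $I_x$, $I_y$ be
the sets of vertices given by the gaps of the four subwords, end gaps
included, and put the two remaining vertices $0$ and $\ell$ into $I_y$. Write
$c^*$ for the largest weight, so that $c^* \le \log_\lambda(4\ell)$ by~(1).
Call an edge from $i \in I_u$ to $j \in I_x$ a {\em rung}. By~(2), it gives
$$u''vx' \in E_{c(i)+c(j)},$$
where $u''$ is the suffix of $u$ starting at $i$ and $x'$ is the prefix of $x$
ending at $j$. So a rung nearly determines $v$ from $u$ and $x$. The next
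lemma says that, if there are few rungs, then $u$ is nearly determined by $v$
and $y$.

\begin{lemma}\label{lem:cross}
Let $Z$ be a set of vertices that contains an end of every rung, and let
$m=2c^*+2\sum_{i \in Z}c(i)$. Then $y''uv' \in E_m$ for some suffix $y''$ of
$y$ and some prefix $v'$ of $v$.
\end{lemma}

\begin{proof}
Draw the straight segment from the vertex $0 \in I_y$ to the vertex
$|u|+1 \in I_v$. An edge crossing it has one end in $I_u$ and the other in
$I_v \cup I_x \cup I_y$, so it has an end in $Y=I_v \cup I_y \cup Z$. List
$0$, then one such end for each edge crossed, in order, and then $|u|+1$.
Consecutive entries lie in a common triangle, so they are equal or adjacent.
Hence there is an edge path from $I_y$ to $I_v$ with all its vertices in $Y$.

Take a shortest such path, say from $i \in I_y$ to $j \in I_v$. Its
intermediate vertices are distinct and lie in $Z$. Multiplying along it and
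using Proposition~\ref{prop:tri}(2), we get $g_i^{-1}g_j \in E_m$. As $uvxy$
represents the identity, $g_i^{-1}$ is represented by a suffix $y''$ of $y$,
while $g_j=uv'$ for a prefix $v'$ of $v$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:one}}
For each $g \in S_1$ fix words $u,x$ representing $g,g^{-1}$, and for each
$h \in S_2$ fix words $v,y$ representing $h,h^{-1}$, all of length at most
$bn$. For each pair $(g,h)$ the word $uvxy$ represents the identity, and we
triangulate it, with $\ell \le 6bn$. Put $E=E_{2\log_\lambda(24bn)}$ and
$D=(bn+1)^2|E|$. Then $D$ is bounded by a polynomial in $n$.

If there is a rung, then $u''hx' \in E$ for a suffix $u''$ of $u$ and a prefix
$x'$ of $x$. For given $g$, at most $D$ elements $h$ satisfy this. If there is
no rung, then Lemma~\ref{lem:cross} with $Z=\emptyset$ gives $y''gv' \in E$
for a suffix $y''$ of $y$ and a prefix $v'$ of $v$. For given $h$, at most $D$
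elements $g$ satisfy this. So $|S_1||S_2| \le D(|S_1|+|S_2|)$, and hence
$\min(|S_1|,|S_2|) \le 2D$.
\end{proofof}

\begin{proofof}{Theorem~\ref{thm:two}}
Choose $\delta>0$ with $\mu^{5\delta}<\alpha$, and then an integer $k \ge 1$
such that $48b^2t \le \delta\lambda^t$ for all $t>k$. We show that
$|S_2| \le 2k\mu^{2k}/\delta$ once $n$ is large, where ``large'' depends only
on $\alpha$ and the algorithm.

{\em Step 1: choice of words.}
Let $K$ be the subgroup generated by $S_2$, let $L=3b^2n$, and let
$K_0=K \cap B(L)$. The sets $S_1$ and $K_0$ commute, and $|S_1|>L^C$ for large
$n$, so $|K_0| \le L^C$ by Theorem~\ref{thm:one}. Fix a word of length at most
$L$ for each element of $K_0$, and let $Q$ be the set of elements represented
by prefixes and suffixes of these words. Then $|Q| \le 2(L+1)L^C$, so for
large $n$ we have $|Q|^2\mu^{5\delta n}<\alpha^n$, and we can choose
$$g \in S_1 \setminus Q^{-1}E_{5\delta n}Q^{-1}.$$

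Let $u$ be a word of length at most $n$ for $g$. Let $x$ be a shortest word
representing an element of the coset $Kg^{-1}$, so that $|x| \le bn$. Distinct
prefixes of $x$ lie in distinct right cosets of $K$, since otherwise we could
delete the subword between them and get a shorter word in $Kg^{-1}$.

For $h \in S_2$, the element $ghx$ lies in $gKg^{-1}=K$ and in $B((b+2)n)$, so
its inverse lies in $K_0$. Let $v$ and $y$ be the fixed words for $h$ and
$(ghx)^{-1}$, and triangulate $uvxy$. Here $\ell \le 4L$, so
$\sum_i \lambda^{c(i)} \le 48b^2n$. Note that $u$ and $x$ do not depend
on~$h$.

{\em Step 2: each $h$ gives many light rungs.}
Call a vertex {\em heavy} if its weight exceeds $k$, and {\em light}
otherwise. By the choice of $k$, the heavy vertices have total weight at most
$\delta n$. For large $n$ we also have
$2c^* \le 2\log_\lambda(48b^2n) \le \delta n$.

Let $J$ be the set of light vertices of $I_u$ that are adjacent to a light
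vertex of $I_x$. Then $J$ and the heavy vertices together contain an end of
every rung. If $k|J| \le \delta n$, then Lemma~\ref{lem:cross} gives
$y''gv' \in E_{5\delta n}$ with $y'',v' \in Q$, contrary to the choice of $g$.
So $|J|>\delta n/k$. Thus, for each $h \in S_2$, there are more than
$\delta n/k$ suffixes $u''$ of $u$ for which
$$u''hx'=f \quad \mbox{for some prefix $x'$ of $x$ and some $f \in E_{2k}$.}$$

{\em Step 3: counting.}
A pair $(u'',f)$ can arise in this way from only one $h$. For it determines
$hx'$, hence the coset $Kx'$, hence the prefix $x'$ by Step~1, and hence $h$.
There are at most $(n+1)\mu^{2k}$ such pairs, so
$|S_2|\,\delta n/k \le (n+1)\mu^{2k}$. Therefore
$|S_2| \le 2k\mu^{2k}/\delta$.
\end{proofof}

\end{document}
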